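\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Hedlund Lagrangian tori]
{Hedlund Lagrangian tori and a conjecture of Carneiro and Ruggiero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{invariant Lagrangian torus, minimal geodesic, Tonelli Hamiltonian,
stable norm, rotation vector}
\subjclass[2020]{37J51, 53C22, 37E45}

\begin{abstract}
An invariant Lagrangian torus of a Tonelli Hamiltonian on $T^*T^n$ is a
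Hedlund torus if it carries exactly $n$ closed minimizing orbits, and these
generate the first homology of $T^n$. Carneiro and Ruggiero conjectured that
supercritical energy levels contain no such tori.

We prove that this is true for $n=2,3$ and false for every $n\ge4$. The
counterexamples are Riemannian geodesic flows, and they accumulate on every
flat metric. For $n\ge4$ we also construct a torus which is foliated by
minimal geodesics, although only $n$ of all its minimal geodesics are
recurrent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $T^n=\R^n/\Z^n$, $n\ge2$, and let $\pi:T^*T^n\to T^n$ be the projection.
A {\em Tonelli Hamiltonian} is a $C^2$ function $H:T^*T^n\to\R$ which is
superlinear and has positive definite Hessian on each fiber. Let $L$ be the
associated Lagrangian. An orbit of $H$ is {\em minimizing} if every compact
arc of its projection, lifted to $\R^n$, minimizes $\int L\,dt$ among the
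curves with the same endpoints and the same duration. The energy level
$H=E$ is {\em supercritical} if there is a smooth closed one-form $\eta$ on
$T^n$ with $H(x,\eta_x)<E$ for all $x$. Equivalently, $E$ exceeds the strict
critical value of Ma\~n\'e \cite{CIPP}.

The main example is the geodesic flow of a Riemannian metric. All of its
positive energy levels are supercritical. Its minimizing orbits are the {\em
minimal geodesics}, that is, the geodesics whose lifts to $\R^n$ realize the
distance between any two of their points. All metrics in this paper are
$C^\infty$.

A Riemannian two-torus has a closed minimal geodesic in every primitive
homology class. Hedlund \cite{He} found a metric on $T^3$ with just three
closed minimal geodesics, and there are similar metrics in all higher
dimensions. See \cite{Ba} for a detailed study. On the other hand, every
orbit on an invariant Lagrangian graph is minimizing. It is natural to ask
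whether so large a supply of minimizers can coexist with Hedlund's
phenomenon.

Carneiro and Ruggiero made the question precise as follows; see
\cite[Definition 5.1]{RS}. An invariant Lagrangian torus $S\subset T^*T^n$
of class $C^1$ is a {\em Hedlund Lagrangian torus}, or a {\em Hedlund torus}
for short, if it contains exactly $n$ closed minimizing orbits, and the
projections of these orbits generate $H_1(T^n,\Z)$. The torus $S$ is not
required to be a graph.

\begin{conjecture}[Carneiro and Ruggiero; see \cite{RS}]
Supercritical energy levels contain no Hedlund tori.
\end{conjecture}

We decide the conjecture in every dimension. See Theorems~\ref{flat_thm}
and~\ref{low_thm}.

\begin{theorem1}
Let $n\ge2$. There is a Tonelli Hamiltonian on $T^*T^n$ with a Hedlund torus
in a supercritical energy level if and only if $n\ge4$.
\end{theorem1}

For $n\ge4$ the conjecture fails already for nearly integrable geodesic
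flows. See Theorem~\ref{flat_thm}.

\begin{theorem2}
Let $n\ge4$. Every flat metric on $T^n$ is a $C^\infty$ limit of Riemannian
metrics whose geodesic flows have a Hedlund torus. This torus is a smooth
graph, and each orbit on it is asymptotic, in either time direction, to one
of the $n$ closed orbits.
\end{theorem2}

These metrics may have further closed minimal geodesics outside of the
Hedlund torus. Our last result shows that one can get rid of them. Recall
that the {\em stable norm} of $k\in\Z^n$ is $\lim_{m\to\infty}d(0,mk)/m$,
where $d$ is the distance in the universal covering. A geodesic $c$ is {\em
recurrent} if $\dot c(t_k)\to\dot c(0)$ for some sequence with
$|t_k|\to\infty$. See Theorem~\ref{hedlund_thm}.

\begin{theorem3}
Let $n\ge4$. There is a Riemannian metric on $T^n$ whose geodesic flow has a
Hedlund torus, whose stable norm is the $\ell^1$-norm, and whose only
recurrent minimal geodesics are $n$ disjoint circles parallel to the
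coordinate axes. The Hedlund torus projects to a smooth foliation of $T^n$
by minimal geodesics.
\end{theorem3}

The closest earlier work is that of Ruggiero and Sorrentino \cite{RS}. They
study the asymptotic homology classes of orbits on supercritical invariant
graphs. Using the results of Franks \cite{Fr} on homeomorphisms of $T^2$,
they obtain a partial answer to the conjecture for graphs over $T^3$. Our
proof in dimension three follows the same route. To complete it, we observe
that the return map exists and is homotopic to the identity with no
additional hypothesis. We then use the graph selectors of Amorim, Oh and dos
Santos \cite{AOS} to show that the closed orbits so obtained are minimizing,
whether or not $S$ is assumed to be a graph.

The counterexamples begin with the well known fact that a flow with a global
cross section is geodesic for a suitable metric \cite{Gl,Su}; compare
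Ma\~n\'e's Lagrangians \cite{Ma}. It is also known that the rotation theory
of $T^2$ breaks down on $T^3$, where one can push along disjoint circles in
independent directions \cite{LM}. Our task is to do this without creating
any recurrent orbit besides the $n$ required ones. The tool is a flow whose
coordinates are all monotone, and for which the order in which they cross
the integers is severely restricted. See Lemma~\ref{key_lem}. Closed
one-forms have been used to compute polyhedral stable norms in
\cite{BB,Jo}. For Theorem~3 we obtain such forms by averaging along the
flow.

\section{Closed one-forms and minimal foliations}\label{forms}

We describe a Riemannian metric $g$ by the dual inner product $g^*$ on
covectors. The Hamiltonian of the geodesic flow is
$H(\xi)=\frac12g^*(\xi,\xi)$. Geodesics are parameterized by arclength. The
following lemma is standard; we need it in this explicit form.

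\begin{lem}\label{metric_lem}
Let $V$ be a vector field and $\omega$ a closed one-form on $T^n$, both
smooth, with $\omega(V)=1$. Let $h$ be a smooth field of positive
semidefinite symmetric bilinear forms on $T^*T^n$ whose kernel is $\R\omega$
at every point. Then
\begin{equation}\label{metric_eq}
g^*=V\otimes V+h
\end{equation}
defines a Riemannian metric $g$ with the following properties.
\begin{itemize}
\item[(a)] The form $\omega$ has norm one and is dual to $V$.
\item[(b)] The orbits of $V$ are minimal geodesics.
\item[(c)] The graph of $\omega$ is an invariant Lagrangian torus in the
level $H=\frac12$, and $\pi$ conjugates the flow on it to the flow of $V$.
\end{itemize}
\end{lem}

\begin{proof}
If $g^*(\xi,\xi)=0$, then $\xi$ is a multiple of $\omega$ and $\xi(V)=0$, so
$\xi=0$. For every covector $\xi$ we have $g^*(\omega,\xi)=\xi(V)$, which
gives (a).

The lift of $\omega$ to $\R^n$ is the differential of a function $u$. By
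(a), any curve from $x$ to $y$ has length at least $u(y)-u(x)$, with
equality for the orbits of $V$. This proves (b). The graph of a closed form
is Lagrangian, so (c) follows from (a) and (b).
\end{proof}

\section{Outline of the construction}\label{idea}

Let $n=d+1\ge4$. By Lemma~\ref{metric_lem}, we need a vector field on $T^n$
on which some closed one-form is positive, and which has exactly $n$ closed
orbits, representing a basis of homology. We will obtain it as a lift of a
vector field $X$ on $T^d$ with one zero and $d$ closed orbits. The following
flow has the right number of zeros, but no closed orbits.

\begin{exa}\label{product_exa}
Consider the equations $\dot x_i=\sin^2(\pi x_i)$, $1\le i\le d$, on $T^d$.
Every coordinate is nondecreasing, and no orbit crosses the {\em wall}
$\{x_i=0\}$. Hence all orbits tend to the origin in both time directions.
\end{exa}

We open a small window in each wall, and we let a closed orbit $C_i$,
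parallel to the $i$-th axis, run through the $i$-th window. The danger is
that other orbits may become recurrent by using several windows in turn. We
place the windows so that an orbit can use them only in the order of their
indices. For this, given two windows, we need a third coordinate on which to
compare their positions. This is where we use the assumption $d\ge3$.

The zero of $X$ lifts to a closed orbit in $T^n$. Each $C_i$ lifts to an
invariant two-torus, on which we arrange a single, semistable closed orbit.

\section{A monotone flow on the $d$-torus}\label{constr}

Fix $d\ge3$, and set $\varphi(s)=\sin^2(\pi s)$. For $1\le i\le d$ let
$a_i=i/(d+1)$, and let $I_i\subset(0,1)$ be pairwise disjoint closed
intervals of positive length centered at the points $a_i$. Define circles
and tubes in $T^d$ by
\begin{align*}
C_i&=\{x:\ x_l=a_i\ \text{ for all } l\ne i\},\\
U_i&=\{x:\ x_l\in I_i\ \text{ for all } l\ne i\}.
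\end{align*}
If $i\ne j$, there is an index $l\notin\{i,j\}$. Hence the tubes are
pairwise disjoint. None of them contains the origin. The function
$$
\psi_i(x)=\sum_{l\ne i}\varphi(x_l-a_i)
$$
vanishes exactly on $C_i$. Choose a smooth function $\chi_i\ge0$ which is
supported in $U_i$ and positive on $C_i$, and set
\begin{equation}\label{field_eq}
Y_i(x)=\bigl(\varphi(x_i)+\chi_i(x)\bigr)\prod_{j\ne i}\psi_j(x).
\end{equation}
On $C_i$ we have $Y_i>0$, and $Y_l=0$ for $l\ne i$. Let $2m>0$ be the
minimum of $\sum_jY_j$ on $C=C_1\cup\dots\cup C_d$. Let $\mu$ be a smooth
positive function on $[0,\infty)$ with $\mu(s)\ge s$ for all $s$, and
$\mu(s)=s$ for $s\ge m$. Our vector field is
$$
X=\sum_{i=1}^dX_i\,\partial_i,\qquad
X_i=\frac{Y_i}{\mu(Y_1+\dots+Y_d)}.
$$

\begin{prop}\label{field_prop}
The vector field $X$ has the following properties.
\begin{itemize}
\item[(a)] We have $X_i\ge0$. If $X_i(x)=0$, then
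$x_i\in\{0,a_1,\dots,a_d\}$.
\item[(b)] We have $\sum_iX_i\le1$, with equality in a neighborhood of $C$.
On $C_i$ we have $X=\partial_i$.
\item[(c)] The origin is the only zero of $X$.
\item[(d)] Outside of $U_i$ the component $X_i$ is the product of
$\varphi(x_i)$ and a smooth function.
\item[(e)] There is $\kappa>0$ such that $X_l\ge\kappa\psi_i$ in a
neighborhood of $U_i$, for all $l\ne i$.
\end{itemize}
\end{prop}

\begin{proof}
If $Y_i(x)=0$, then either $\varphi(x_i)=0$, or $x\in C_j$ for some
$j\ne i$. In the latter case $x_i=a_j$. This proves (a). Claims (b) and (d)
follow from the choice of $\mu$ and $\chi_i$.

By (b), a zero $x$ of $X$ does not belong to $C$. Thus all $\psi_j(x)$ are
positive, and \eqref{field_eq} gives $\varphi(x_i)=0$ for all $i$.
Conversely, $X(0)=0$ by (d). This proves (c).

Let $l\ne i$. The functions $\varphi(x_l)$ and $\psi_j$, $j\ne i$, are
positive on the compact set $U_i$. Hence (e) follows from \eqref{field_eq}.
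\end{proof}

\section{The key lemma}\label{key}

\begin{lem}\label{key_lem}
Let $x(t)$ be an orbit of $X$. As $t\to+\infty$, either $x(t)$ converges to
the origin, or there is an index $i$ such that
$$
\dist(x(t),C_i)=O(1/|t|).
$$
The same alternative holds as $t\to-\infty$.
\end{lem}

\begin{proof}
We lift the orbit to $\R^d$ and keep the notation $x(t)$. Its coordinates
are nondecreasing. We call $t\in\R$ a {\em crossing of type $i$} if
$x_i(t)\in\Z$ and $x_i(s)<x_i(t)$ for all $s<t$. Since $\dot x_i\le1$, a
bounded time interval contains only finitely many crossings.

At a crossing $t$ of type $i$, the orbit lies over $U_i$. Indeed, otherwise
Proposition~\ref{field_prop}(d) gives $|\dot x_i(s)|\le K|x_i(s)-x_i(t)|$
for some $K$ and all $s$ near $t$. Then $x_i$ is constant near $t$, which is
impossible at a crossing. Thus
\begin{equation}\label{window_eq}
x_l(t)\in I_i+\Z\qquad\text{for all } l\ne i.
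\end{equation}
In particular, a crossing has only one type.

Let $t<t'$ be consecutive crossings, of types $i\ne j$. Choose
$l\notin\{i,j\}$. By \eqref{window_eq}, the number $x_l(t)$ is not an
integer. There is no crossing of type $l$ in $[t,t']$, so $x_l$ takes no
integer value on this interval. Therefore the fractional part of $x_l$ is
nondecreasing on $[t,t']$. By \eqref{window_eq}, it starts in $I_i$ and ends
in $I_j$. Hence $i<j$.

We have shown that the type of a crossing is a nondecreasing function of
time. Consequently, all sufficiently late crossings have the same type, and
so do all sufficiently early ones.

Let $t\to+\infty$. If all coordinates are bounded, then $x(t)$ converges to
a zero of $X$, that is, to the origin of $T^d$. Suppose instead that $x_i$
is unbounded. An unbounded coordinate has arbitrarily late crossings. Hence
all late crossings have type $i$, and every $x_l$, $l\ne i$, increases to a
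finite limit $b_l$. By \eqref{window_eq}, we have $b_l\in I_i+\Z$. Thus the
orbit approaches $U_i$, and Proposition~\ref{field_prop}(e) yields
\begin{equation}\label{drift_eq}
\dot x_l\ge\kappa\,\psi_i(x(t))\qquad\text{for } l\ne i
\text{ and large } t.
\end{equation}
The right hand side has a limit, and $x_l$ is bounded, so the limit is zero.
Therefore $b_l\in a_i+\Z$ for all $l\ne i$.

Set $r(t)=\sum_{l\ne i}(b_l-x_l(t))\ge0$. When $r$ is small, $\psi_i$ is
bounded below by a positive multiple of $r^2$. By \eqref{drift_eq}, we have
$\dot r\le-\kappa'r^2$ for some $\kappa'>0$ and all large $t$. Hence
$r(t)=O(1/t)$.

A coordinate which is unbounded as $t\to-\infty$ has arbitrarily early
crossings. The same argument therefore applies in negative time.
\end{proof}

We now lift the flow to $T^n=\R/\Z\times T^d$, with coordinates $(x_0,x)$.
Let $e_0,\dots,e_d$ be the standard basis of $H_1(T^n,\Z)$. Set
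$$
\psi=\psi_1\cdots\psi_d,\qquad \theta(x_0,x)=\varphi(x_0)+\psi(x)^2.
$$
For an integer $N\ge1$ and a number $\ve>0$ define
\begin{equation}\label{lift_eq}
W=\Bigl(1-\sum_{i=1}^dX_i+\ve\theta\Bigr)\partial_0+\frac1N\,X.
\end{equation}
By Proposition~\ref{field_prop}, all components of $W$ are nonnegative.

\begin{prop}\label{lift_prop}
The vector field $W$ has no zeros. The circles
$$
\gamma_0=\R/\Z\times\{0\},\qquad \gamma_i=\{0\}\times C_i,\quad 1\le i\le d,
$$
are closed orbits of $W$ in the classes $e_0,\dots,e_d$. The forward limit
set of any orbit is one of these circles, and so is the backward limit set.
In particular, $W$ has no other recurrent orbits.
\end{prop}

\begin{proof}
The field $X$ vanishes only at $x=0$, and there the first component of $W$
is at least $1$. On $\gamma_i$, $i\ge1$, we have $W=\partial_i/N$. This
proves the first two claims.

Let $(x_0(t),x(t))$ be an orbit of $W$, with $x_0$ lifted to $\R$. Up to a
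linear change of time, $x(t)$ is an orbit of $X$. If $x(t)\to0$ as
$t\to+\infty$, then the forward limit set is $\gamma_0$. Otherwise, by
Lemma~\ref{key_lem}, $x(t)$ approaches some $C_i$, and
$\psi(x(t))=O(t^{-2})$. By Proposition~\ref{field_prop}(b), there is $K>0$
such that for large $t$
\begin{equation}\label{phase_eq}
\ve\varphi(x_0)\le\dot x_0\le K\bigl(\varphi(x_0)+t^{-4}\bigr).
\end{equation}

We claim that $x_0$ is bounded above. Let $\rho=1/(2\pi^2K)$, and for
$k\in\Z$ set $y_k(t)=k-\rho/t$. Since $\varphi(y_k)\le\pi^2\rho^2/t^2$,
there is $t_1>0$, independent of $k$, such that for $t\ge t_1$ the
inequalities \eqref{phase_eq} hold and
$$
\dot y_k=\rho\,t^{-2}>K\bigl(\varphi(y_k)+t^{-4}\bigr).
$$
Choose $k$ with $x_0(t_1)<y_k(t_1)$. Then $x_0$ cannot catch up with $y_k$,
which proves the claim.

Thus $x_0(t)$ converges. By the first inequality in \eqref{phase_eq}, the
limit is an integer. Hence the forward limit set is $\gamma_i$. For the
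backward limit set, we apply the same argument to the function
$t\mapsto-x_0(-t)$, using that $\varphi$ is even.
\end{proof}

\section{Nearly flat metrics can have Hedlund tori}\label{flat}

\begin{thm}\label{flat_thm}
Let $n\ge4$, and let $g_0$ be a flat metric on $T^n$. Every
$C^\infty$-neighborhood of $g_0$ contains a metric whose geodesic flow has
an invariant smooth Lagrangian graph $S$ in the level $H=\frac12$ with the
following properties.
\begin{itemize}
\item[(a)] All orbits on $S$ are minimizing.
\item[(b)] Exactly $n$ of them are closed, and their classes form a basis of
$H_1(T^n,\Z)$.
\item[(c)] Each limit set of an orbit on $S$ is one of these closed orbits.
\end{itemize}
In particular, $S$ is a Hedlund torus in a supercritical level.
\end{thm}

\begin{proof}
We may assume that $g_0$ has constant coefficients. Let $v$ be the
$g_0$-unit vector in the direction of $\partial_0$, and let
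$\omega=g_0(v,\cdot)$. Consider the automorphism
$$
A(x_0,x)=\bigl(x_0+N(x_1+\dots+x_d),\,x\bigr)
$$
of $T^n$. By \eqref{lift_eq},
$$
A_*W=\bigl(1+\ve\,\theta\circ A^{-1}\bigr)\partial_0+\frac1N\,X.
$$
Taking first $N$ large and then $\ve$ small, we make $A_*W$ as close to
$\partial_0$ in the $C^\infty$ topology as we wish. Then $\omega(A_*W)>0$,
and the vector field $V=A_*W/\omega(A_*W)$ is $C^\infty$-close to $v$.

The form $h=g_0^*-v\otimes v$ is positive semidefinite, with kernel
$\R\omega$. Lemma~\ref{metric_lem} yields the metric
$$
g^*=g_0^*+V\otimes V-v\otimes v,
$$
which is $C^\infty$-close to $g_0$. Let $S$ be the graph of $\omega$. Claim
(a) holds by Lemma~\ref{metric_lem}. The orbits of $V$ are reparameterized
images under $A$ of the orbits of $W$. Hence (b) and (c) follow from
Proposition~\ref{lift_prop}. The classes of the closed orbits are $e_0$ and
$e_i+Ne_0$, $1\le i\le d$.
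\end{proof}

\section{A Hedlund metric with a minimal foliation}\label{hedlund}

In this section $W$ is the field \eqref{lift_eq} with $N=\ve=1$. We denote
its components by $W_0,\dots,W_d$ and its flow by $\Phi_t$. The symbol
$|\cdot|$ stands for the standard Euclidean norm of covectors, and
$\|\cdot\|_1$ for the $\ell^1$-norm on $\R^n$.

\begin{lem}\label{forms_lem}
There are smooth closed one-forms $\alpha_0,\dots,\alpha_d$ on $T^n$, a
smooth positive multiple $V$ of $W$, and a constant $K>0$ such that
$\alpha_j$ is cohomologous to $dx_j$, and
\begin{equation}\label{forms_eq}
\sum_{j=0}^d\alpha_j(V)=1,\qquad |\alpha_j|^2\le K\alpha_j(V).
\end{equation}
\end{lem}

\begin{proof}
Let $b\ge0$ be a smooth function on $\R/\Z$ with integral one, whose support
avoids $0,a_1,\dots,a_d$. Set $\beta_j=b(x_j)\,dx_j$. The component $W_j$ is
positive on the support of $\beta_j$. For $j\ge1$ this is
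Proposition~\ref{field_prop}(a), and for $j=0$ it follows from
$W_0\ge\varphi(x_0)$. By compactness, $|\beta_j|^2\le K_1\beta_j(W)$ for
some $K_1$. Define
$$
\alpha_j=\frac1n\int_0^n\Phi_t^*\beta_j\,dt.
$$
This form is closed and cohomologous to $dx_j$. The differentials of
$\Phi_t$, $0\le t\le n$, are uniformly bounded, and
$(\Phi_t^*\beta_j)(W)=\beta_j(W)\circ\Phi_t$. By the Cauchy--Schwarz
inequality,
$$
|\alpha_j|^2\le\frac{K_2}{n}\int_0^n|\beta_j|^2\circ\Phi_t\,dt
\le K_1K_2\,\alpha_j(W).
$$

We have $\sum_jW_j=1+\theta\ge1$. Hence, along any orbit segment of duration
$n$, some coordinate $x_j$ increases by at least one. The integral of
$\beta_j$ over this segment is then at least one. It follows that
$f=\sum_j\alpha_j(W)\ge1/n$ everywhere. The field $V=W/f$ satisfies
\eqref{forms_eq} with $K=K_1K_2\max f$.
\end{proof}

Set $\omega=\sum_j\alpha_j$, so that $\omega(V)=1$. Let $g$ be the metric
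\eqref{metric_eq} with
$$
h(\xi,\xi)=\frac1{4nK}\,\min_{r\in\R}|\xi-r\omega|^2.
$$
For a sign vector $s=(s_0,\dots,s_d)\in\{\pm1\}^n$ put
$\omega_s=\sum_js_j\alpha_j$.

\begin{lem}\label{signs_lem}
We have $g^*(\omega_s,\omega_s)\le1$. At any point where equality holds,
$\omega_s=\pm\omega$.
\end{lem}

\begin{proof}
Let $\alpha_\pm$ be the sum of the forms $\alpha_j$ with $s_j=\pm1$, and let
$q_\pm=\alpha_\pm(V)$. By \eqref{forms_eq},
$$
q_\pm\ge0,\qquad q_++q_-=1,\qquad |\alpha_\pm|^2\le nKq_\pm.
$$
Since $\omega_s=\omega-2\alpha_-=2\alpha_+-\omega$, we obtain
$$
h(\omega_s,\omega_s)\le\min(q_+,q_-)\le2q_+q_-.
$$
Moreover, $\omega_s(V)^2=(q_+-q_-)^2=1-4q_+q_-$. Therefore
$$
g^*(\omega_s,\omega_s)\le1-2q_+q_-.
$$
If the left hand side equals one, then $q_+$ or $q_-$ vanishes. So does the
corresponding form $\alpha_\pm$, and $\omega_s=\pm\omega$.
\end{proof}

\begin{thm}\label{hedlund_thm}
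Let $n\ge4$. The metric $g$ has the following properties.
\begin{itemize}
\item[(a)] The graph of $\omega$ is a Hedlund torus, and it projects to a
smooth foliation of $T^n$ by minimal geodesics.
\item[(b)] The stable norm of $g$ is $\|\cdot\|_1$.
\item[(c)] Up to orientation and parameterization, the circles
$\gamma_0,\dots,\gamma_d$ are the only recurrent minimal geodesics of $g$.
\end{itemize}
\end{thm}

\begin{proof}
Claim (a) follows from Lemma~\ref{metric_lem} and
Proposition~\ref{lift_prop}.

The lift of $\omega_s$ to $\R^n$ is the differential of a function which
differs from $\sum_js_jx_j$ by a periodic function. By
Lemma~\ref{signs_lem}, it is $1$-Lipschitz. Maximizing over $s$, we get
$d(y,z)\ge\|y-z\|_1-D$ for some constant $D$. The circle $\gamma_j$ has
length $\int_{\gamma_j}\omega=1$. Following lifts of
$\gamma_0,\dots,\gamma_d$ in turn, and joining them by arcs of bounded
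length, we get the opposite estimate. After enlarging $D$, we have
\begin{equation}\label{distance_eq}
\bigl|\,d(y,z)-\|y-z\|_1\bigr|\le D\qquad\text{for all } y,z\in\R^n.
\end{equation}
This proves (b).

Let $c$ be a recurrent minimal geodesic, and let $\tilde c$ be a lift.
Reversing $c$ if necessary, we have $\dot c(t_k)\to\dot c(0)$ with
$t_k\to+\infty$. There is a sign vector $s$ such that
$$
\|\tilde c(t)-\tilde c(0)\|_1=\sum_js_j\bigl(\tilde c_j(t)-\tilde c_j(0)\bigr)
$$
for arbitrarily large $t$. Since $d(\tilde c(0),\tilde c(t))=t$,
\eqref{distance_eq} shows that $\int_0^t(1-\omega_s(\dot c))$ is bounded for
these $t$. The integrand is nonnegative and uniformly continuous, so it
tends to zero at $+\infty$. For each fixed $t$ we have
$\dot c(t_k+t)\to\dot c(t)$. Hence $\omega_s(\dot c(t))=1$ for all $t$.

By Lemma~\ref{signs_lem}, we have $\omega_s=\pm\omega$ along $c$, and so
$\dot c=\pm V$. The sign is constant by continuity. Thus $c$ or its reverse
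is a recurrent orbit of $V$, and (c) follows from
Proposition~\ref{lift_prop}.
\end{proof}

\section{The conjecture holds in dimensions two and three}\label{low}

Now $H$ is an arbitrary Tonelli Hamiltonian on $T^*T^n$, with Hamiltonian
vector field $X_H$. Let $\lambda=p\,dx$ be the Liouville form. A Lagrangian
submanifold is {\em exact} if $\lambda$ has zero integral over every loop in
it.

We will use two known results. Let $F$ be a homeomorphism of $\R^k$ which
commutes with the integer translations. If $F^q(z)=z+m$, with $q\ge1$ and
$m\in\Z^k$, we say that $z$ is a {\em periodic point with rotation vector}
$m/q$.

\begin{thm}[\cite{Fr} together with \cite{MZ}; see also \cite{LM}]
\label{franks_thm}
Let $k=2$. Suppose that $F$ has three periodic points whose rotation vectors
are not collinear. Then every rational point in the interior of the triangle
spanned by these vectors is the rotation vector of a periodic point.
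\end{thm}

\begin{thm}[\cite{AOS}]\label{selector_thm}
Let $M$ be a closed orientable manifold, and let $\Lambda\subset T^*M$ be a
closed, smooth, exact Lagrangian submanifold. Then there is a Lipschitz
function $f$ on $M$ such that $(x,d_xf)\in\Lambda$ for almost every $x$.
\end{thm}

Near any of its points, a $C^1$ Lagrangian submanifold is, in a suitable
smooth Darboux chart, the graph of $dG$ for a $C^2$ function $G$ on a ball.
In particular, the restriction of $\lambda$ to it is locally the
differential of a $C^1$ function.

\begin{lem}\label{minim_lem}
Let $S$ be an invariant $C^1$ Lagrangian torus in the level $H=E$. Suppose
that $\pi_*:H_1(S,\Z)\to H_1(T^n,\Z)$ is onto. Then every closed orbit on
$S$ is minimizing.
\end{lem}

\begin{proof}
The map $\pi_*$ is an isomorphism. Hence there is a constant one-form $c$ on
$T^n$ such that the fiberwise translate $\Lambda=S-c$ is exact.

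Every neighborhood of $\Lambda$ contains a closed, smooth, exact Lagrangian
submanifold. To see this, work in a chart as above, and replace $G$ by
$G+\zeta(G'-G)$. Here $\zeta$ is a smooth cutoff function, and $G'$ is a
smooth function which is $C^2$-close to $G$. The new submanifold is
Lagrangian and $C^1$-close to $\Lambda$. It is smooth over the interior of
$\{\zeta=1\}$, and wherever $G$ was smooth. It is exact, because every loop
in it can be pushed off the modified disc. Finitely many sufficiently small
modifications of this kind make the whole submanifold smooth.

Let $\delta>0$. By Theorem~\ref{selector_thm}, there is a Lipschitz function
$f$ with $H(x,c+d_xf)\le E+\delta$ almost everywhere. Since $H$ is convex on
the fibers, mollifying $f$ gives a smooth function $f_\delta$ with
$H(x,c+d_xf_\delta)\le E+2\delta$ everywhere. Thus
$$
L(x,v)+E\ge(c+d_xf_\delta)(v)-2\delta.
$$
We integrate along a closed curve $\xi$ in $T^n$ and let $\delta\to0$. This
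gives
\begin{equation}\label{action_eq}
\int_\xi(L+E)\,dt\ge\int_\xi c.
\end{equation}

Along an orbit of energy $E$ we have $L+E=\lambda(X_H)$. Since $S-c$ is
exact, equality holds in \eqref{action_eq} for the projection $\gamma$ of
any closed orbit on $S$, and for all iterates of $\gamma$. Suppose that an
arc of a lift of $\gamma$ is not minimizing. Replacing it by a better arc
inside a sufficiently high iterate of $\gamma$, we obtain a closed curve
which violates \eqref{action_eq}.
\end{proof}

The next lemma uses Tischler's approximation argument \cite{Ti}.

\begin{lem}\label{section_lem}
Let $S$ be an invariant $C^1$ Lagrangian torus in a supercritical level
$H=E$. Then there is a $C^1$ map $u:S\to\R/\Z$ such that $du(X_H)>0$ and
$u_*:\pi_1(S)\to\Z$ is onto.
\end{lem}

\begin{proof}
Let $\eta$ be a closed form with $H(x,\eta_x)<E$, and let $\sigma$ be the
restriction of $\lambda-\pi^*\eta$ to $S$. By convexity, at $(x,p)\in S$ we
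have
$$
\sigma(X_H)=(p-\eta_x)\bigl(\partial_pH(x,p)\bigr)\ge H(x,p)-H(x,\eta_x)>0.
$$
Identify $S$ with $\R^n/\Z^n$ by a $C^1$ diffeomorphism. Then
$\sigma=\sigma_0+dw$, where $\sigma_0$ is a constant form and $w$ is a $C^1$
function. If $\sigma_1$ is a rational constant form close to $\sigma_0$,
then $\sigma_1+dw$ is still positive on $X_H$. We have $\sigma_1\ne0$,
because $w$ has a critical point. A positive multiple of $\sigma_1+dw$ has
the period group $\Z$, and we let $u$ be its primitive.
\end{proof}

\begin{thm}\label{low_thm}
Let $n\in\{2,3\}$, and let $S\subset T^*T^n$ be an invariant $C^1$
Lagrangian torus in a supercritical level. Suppose that $S$ contains $n$
closed orbits whose projections generate $H_1(T^n,\Z)$. Then $n=3$, and $S$
contains infinitely many closed minimizing orbits. In particular, $S$ is not
a Hedlund torus.
\end{thm}

\begin{proof}
Let $u$ be as in Lemma~\ref{section_lem}, and let $\tilde u:\tilde S\to\R$
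be its lift to the universal covering. Write $\pi_1(S)=\Z\tau\oplus\Gamma$,
where $u_*\tau=1$ and $\Gamma=\ker u_*\simeq\Z^{n-1}$.

Every orbit in $\tilde S$ meets each level of $\tilde u$ exactly once, and
transversally. Hence $\tilde S$ is homeomorphic to $P\times\R$, where
$P=\tilde u^{-1}(0)$. Thus $P$ is contractible, and $P/\Gamma=u^{-1}(0)$ is
a closed manifold of dimension $n-1\le2$ with fundamental group $\Z^{n-1}$.
It is therefore a circle or a two-torus. We identify $P$ with $\R^{n-1}$ in
such a way that $\Gamma$ acts by the integer translations.

Define $F:P\to P$ by following the flow to the level $\tilde u=1$ and then
applying $\tau^{-1}$. Since $\pi_1(S)$ is abelian, the homeomorphism $F$
commutes with $\Gamma$. The closed orbits on $S$ correspond to the periodic
points of $F$. An orbit in the class $q\tau+m$, where $q\ge1$ and
$m\in\Gamma$, has the rotation vector $m/q$.

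The classes of the $n$ given orbits are linearly independent, because their
projections are. Hence their rotation vectors are affinely independent. For
$n=2$ this is impossible, since a lift of a circle homeomorphism has only
one rotation number. For $n=3$, Theorem~\ref{franks_thm} provides closed
orbits on $S$ with infinitely many distinct rotation vectors. By
Lemma~\ref{minim_lem}, all of them are minimizing.
\end{proof}

\begin{rem}
Theorem~\ref{low_thm} fails without the assumption on the energy. Let $X$ be
the field of section~\ref{constr} with $d=3$, and consider Ma\~n\'e's
Lagrangian $L(x,v)=\frac12|v-X(x)|^2$ on $T^3$. The zero section of $T^*T^3$
is invariant, it carries the flow of $X$, and all orbits on it are
minimizing. By Lemma~\ref{key_lem}, its only recurrent orbits are one rest
point and the three circles $C_1,C_2,C_3$.
\end{rem}

\begin{thebibliography}{CIPP}

\bibitem[AOS]{AOS} L.~Amorim, Y.-G.~Oh and J.~O.~dos Santos, {\em Exact
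Lagrangian submanifolds, Lagrangian spectral invariants and Aubry--Mather
theory}, Math. Proc. Cambridge Philos. Soc. {\bf 165} (2018), 411--434.

\bibitem[BB]{BB} I.~Babenko and F.~Balacheff, {\em Sur la forme de la boule
unit\'e de la norme stable unidimensionnelle}, Manuscripta Math. {\bf 119}
(2006), 347--358.

\bibitem[Ba]{Ba} V.~Bangert, {\em Minimal geodesics}, Ergodic Theory Dynam.
Systems {\bf 10} (1990), 263--286.

\bibitem[CIPP]{CIPP} G.~Contreras, R.~Iturriaga, G.~P.~Paternain and
M.~Paternain, {\em Lagrangian graphs, minimizing measures and Ma\~n\'e's
critical values}, Geom. Funct. Anal. {\bf 8} (1998), 788--809.

\bibitem[Fr]{Fr} J.~Franks, {\em Realizing rotation vectors for torus
homeomorphisms}, Trans. Amer. Math. Soc. {\bf 311} (1989), 107--115.

\bibitem[Gl]{Gl} H.~Gluck, {\em Dynamical behavior of geodesic fields}, in
{\em Global Theory of Dynamical Systems}, Lecture Notes in Math. {\bf 819},
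Springer, Berlin, 1980, 190--215.

\bibitem[He]{He} G.~A.~Hedlund, {\em Geodesics on a two-dimensional
Riemannian manifold with periodic coefficients}, Ann. of Math. {\bf 33}
(1932), 719--739.

\bibitem[Jo]{Jo} M.~Jotz, {\em Hedlund metrics and the stable norm},
Differential Geom. Appl. {\bf 27} (2009), 543--550.

\bibitem[LM]{LM} J.~Llibre and R.~S.~MacKay, {\em Rotation vectors and
entropy for homeomorphisms of the torus isotopic to the identity}, Ergodic
Theory Dynam. Systems {\bf 11} (1991), 115--128.

\bibitem[Ma]{Ma} R.~Ma\~n\'e, {\em On the minimizing measures of Lagrangian
dynamical systems}, Nonlinearity {\bf 5} (1992), 623--638.

\bibitem[MZ]{MZ} M.~Misiurewicz and K.~Ziemian, {\em Rotation sets for maps
of tori}, J. London Math. Soc. {\bf 40} (1989), 490--506.

\bibitem[RS]{RS} R.~O.~Ruggiero and A.~Sorrentino, {\em On the set of
asymptotic homologies of orbits on invariant Lagrangian graphs}, preprint
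arXiv:2409.16010 (2024).

\bibitem[Su]{Su} D.~Sullivan, {\em A foliation of geodesics is characterized
by having no ``tangent homologies''}, J. Pure Appl. Algebra {\bf 13} (1978),
101--104.

\bibitem[Ti]{Ti} D.~Tischler, {\em On fibering certain foliated manifolds
over $S^1$}, Topology {\bf 9} (1970), 153--154.

\end{thebibliography}
\end{document}
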